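\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\T{\mathbb{T}}
\def\Sp{\mathbb{S}}
\def\eps{\varepsilon}
\def\alt{{\textstyle\bigwedge}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Prescribing Betti numbers]{Prescribing the fundamental group and all Betti numbers of complex and normal almost contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

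\begin{document}

\begin{abstract}
By a theorem of Taubes, the fundamental group of a compact complex manifold can be any finitely presented group. We prove that all the Betti numbers can be prescribed at the same time, provided they are large. More precisely, fix a complex dimension $n\geq 4$, a finitely presented group $\Gamma$ and an Euler characteristic. Then every sequence $(b_0,\ldots,b_{2n})$ which is compatible with these data and with Poincar\'e duality, and in which $b_2,\ldots,b_{2n-2}$ exceed a constant, is the sequence of Betti numbers of a compact complex manifold with fundamental group $\Gamma$. We also prove the analogous statement for normal almost contact manifolds in every odd dimension at least $7$. The examples are obtained from circle and torus bundles over iterated blow-ups.
\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of a compact K\"ahler manifold are strongly constrained by Hodge theory: those of odd degree are even, and $b_{j-2}\leq b_j$ up to the middle degree. Neither property survives for general compact complex manifolds, as the Hopf manifolds and the Calabi-Eckmann manifolds $\Sp^{2r+1}\times \Sp^{2s+1}$ show \cite{CE}. The picture in odd dimensions is similar. There the role of complex manifolds is played by normal almost contact manifolds, the product of any two of which is complex by a theorem of Morimoto \cite{Mor}. The role of K\"ahler manifolds is played by the Sasakian ones, whose odd Betti numbers below the middle degree are even (see \cite{BG}).

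One of the basic problems in the non-K\"ahler setting is to decide whether any topological restriction remains. In its strongest form it is Yau's question \cite[Problem 52]{Yau}: does every compact almost complex manifold of real dimension at least $6$ admit a complex structure? For the fundamental group there is no restriction, since Taubes \cite{Tau} proved that every finitely presented group is the fundamental group of a compact complex threefold. Concerning homology, rich families of examples are provided by torus bundles over K\"ahler manifolds \cite{Ho,GGP} and by intersections of real quadrics \cite{BM}. In these families the Betti numbers are computed from the cohomology ring of the base or from a convex polytope, rather than chosen in advance.

The numerical form of the question is the \emph{construction problem}: which sequences are the Betti numbers of a compact complex manifold of a given dimension? For projective manifolds, Schreieder \cite{Sch} showed that all Betti numbers except the middle one can be prescribed, subject to the constraints of Hodge theory and to some lower bounds. Paulsen and Schreieder \cite{PS} solved the construction problem for Hodge numbers modulo any integer. For arbitrary compact complex manifolds, Stelzig \cite{Ste} proved that there are no unexpected linear relations or congruences among Betti, Hodge and Chern numbers. On the other hand, some small sequences are already excluded by the existence of an almost complex structure: for instance, Albanese and Milivojevi\'c \cite{AM} showed that an almost complex rational homology sphere has real dimension $2$ or $6$. These results leave open whether some weakened form of the hard Lefschetz inequalities holds on all complex manifolds, and they do not allow one to prescribe all the Betti numbers at once.

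The main purpose of this article is to solve the construction problem for large Betti numbers, when the fundamental group and the Euler characteristic are fixed. Let $n\geq 4$ and let $\Gamma$ be a finitely presented group. We show that there is a constant $c=c(n,\Gamma)$ with the following property. If $M$ is a closed oriented $2n$-manifold with fundamental group $\Gamma$ and
\begin{equation}\label{eq:intro}
b_j(M)\geq c\,(1+|\chi(M)|) \qquad \text{for } 2\leq j\leq 2n-2,
\end{equation}
then some compact complex manifold has the same dimension, fundamental group and Betti numbers as $M$. No condition is imposed on the relative sizes of the $b_j(M)$. For simply connected manifolds the statement also holds when $n=3$. Thus, in the range \eqref{eq:intro}, neither the fundamental group nor the Betti numbers can produce a counterexample to Yau's question.

A second purpose is to treat odd dimensions, where the Euler characteristic plays no role. We show that in every odd dimension $m\geq 7$, and for every $\Gamma$, each sequence which satisfies Poincar\'e duality, begins with $1,b_1(\Gamma)$ and has $b_2,\ldots,b_{m-2}$ large enough is realized by a compact normal almost contact manifold with fundamental group $\Gamma$.

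We stress that this falls short of a complete solution of the construction problem. Sequences with a small entry, or with an Euler characteristic that is large compared with the least entry, are not covered, and we make no claim about diffeomorphism types.

The paper is organized in the following way. In \S\ref{sec:prelim} we express the Betti numbers of a torus bundle over a K\"ahler manifold by means of Koszul cohomology. In \S\ref{sec:clusters} we perform blow-ups over a point of the base and twist the bundle by the exceptional divisors, and we show that this operation is exactly additive on Betti numbers (Proposition \ref{prop:additive}). The use of repeated blow-ups inside exceptional divisors to adjust numerical invariants is taken from \cite{PS}. In \S\ref{sec:families} we construct two families of such modifications. The first one generates the whole lattice of possible changes. The second one adds, up to a bounded error, any number of copies of the shifted cohomology of a Calabi-Eckmann manifold, and this is what removes all inequalities. The main results (Theorems \ref{thm:bundles} and \ref{thm:complex}, and Corollary \ref{cor:groups}) are proved in \S\ref{sec:main}, which ends with examples.

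\section{Preliminaries on torus bundles}\label{sec:prelim}

Manifolds are connected, with the possible exception of centers of blow-ups, and cohomology has real coefficients unless stated otherwise. We write $P_X(t)=\sum_j b_j(X)t^j$ for the Poincar\'e polynomial of $X$. For any polynomial $P$, we denote by $\|P\|$ the largest absolute value of its coefficients. Throughout the article
\[ d\geq 2,\qquad \ell\in\{1,2\},\qquad m=2d+\ell,\qquad \eps_j=t^j+t^{m-j}. \]

Let $B$ be a compact complex manifold of complex dimension $d$ and let $L_1,\ldots,L_\ell$ be Hermitian holomorphic line bundles on $B$. The fiber product $X$ of their unit circle bundles is a principal $\T^\ell$-bundle over $B$. It is a closed oriented $m$-manifold with $\chi(X)=0$, and it carries the following structure.

\begin{itemize}
\item If $\ell=1$, let $\eta$ be the Chern connection form, $\xi$ the generator of the circle action, normalized by $\eta(\xi)=1$, and $\varphi$ the horizontal lift of the complex structure of $B$. Since $d\eta$ has type $(1,1)$, the almost contact structure $(\varphi,\xi,\eta)$ is \emph{normal}, that is, the induced almost complex structure on $X\times\R$ is integrable \cite{Hat,Mor}.
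\item If $\ell=2$, let $L_i^\times$ be the complement of the zero section, and let $\C$ act on $L_1^\times\times_B L_2^\times$ by $z\cdot(w_1,w_2)=(e^zw_1,e^{\sqrt{-1}z}w_2)$. Every orbit meets $X$ transversally and exactly once. Hence $X$ is a complex manifold, in fact a holomorphic principal bundle over $B$ whose fiber is an elliptic curve. This is the construction of Calabi and Eckmann \cite{CE}.
\end{itemize}

\subsection{Koszul cohomology}

Let $R=\R[u_1,\ldots,u_\ell]$, with $u_i$ in degree $2$, and let $M$ be a finite-dimensional graded $R$-module. Its Koszul complex is
\[ K(M)=M\otimes\alt(\eta_1,\ldots,\eta_\ell),\qquad \partial(x\otimes\alpha)=(-1)^{\deg x}\sum_i u_ix\otimes \iota_i\alpha, \]
where $\eta_i$ has degree $1$ and $\iota_i$ is the contraction dual to $\eta_i$. We denote by $\kappa(M)\in\Z[t]$ the Poincar\'e polynomial of the cohomology of $K(M)$. It is additive with respect to direct sums.

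\begin{lemma}\label{lem:koszul}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] If $M'\subset M$ is a graded submodule, then $\|\kappa(M)-\kappa(M')\|\leq 2^\ell\dim (M/M')$.
\item[(ii)] Let $f_1,\ldots,f_\ell\in R$ be homogeneous of degrees $2k_1,\ldots,2k_\ell>0$, and suppose that $M=R/(f_1,\ldots,f_\ell)$ is finite-dimensional. Then $\kappa(M)=\prod_i(1+t^{2k_i-1})$.
\item[(iii)] If $B$ is K\"ahler and $u_i$ acts on $H^*(B)$ as $c_1(L_i)$, then $P_X=\kappa(H^*(B))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the long exact sequence in cohomology, because $K(M/M')$ has dimension $2^\ell\dim(M/M')$.

For (ii), the cohomology of $K(M)$ is $\operatorname{Tor}^R(M,\R)$, where an element of $\operatorname{Tor}_p$ of internal degree $k$ has degree $k-p$. The $f_i$ form a regular sequence, so $M$ is resolved by the Koszul complex on $f_1,\ldots,f_\ell$. Hence $\operatorname{Tor}^R(M,\R)$ is an exterior algebra on generators of degrees $2k_i-1$.

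For (iii), connection forms identify the invariant forms on $X$ with $\Omega^*(B)\otimes\alt(\eta_1,\ldots,\eta_\ell)$, where $d\eta_i$ represents $c_1(L_i)$. The cohomology of this algebra depends only on the quasi-isomorphism type of $\Omega^*(B)$ together with the classes $c_1(L_i)$. Since compact K\"ahler manifolds are formal \cite{DGMS}, we may replace $\Omega^*(B)$ by $H^*(B)$.
\end{proof}

For a Poincar\'e duality algebra $A=A^0\oplus\cdots\oplus A^{2d}$ with $A^0=\R$ we set $\overline A=A^{>0}/A^{2d}$. The next lemma shows that the two extreme degrees make a universal contribution to $\kappa(A)$.

\begin{lemma}\label{lem:ends}
Suppose that $A^1=0$ and that $u_1,\ldots,u_\ell$ act as multiplication by linearly independent elements of $A^2$. Then
\[ \kappa(A)=1+t^m+\kappa(\overline A)-
\begin{cases} \eps_2 & \text{if } \ell=1,\\ 2\eps_2+\eps_3 & \text{if } \ell=2.\end{cases} \]
\end{lemma}

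\begin{proof}
We write $\alt=\alt(\eta_1,\ldots,\eta_\ell)$. Consider first the sequence $0\to A^{2d}\to A^{>0}\to\overline A\to 0$. The differential of $K(A^{2d})$ vanishes. The image of the connecting homomorphism is contained in $A^{2d}\otimes\alt^{<\ell}$, because $\partial$ lowers the degree in the $\eta_i$. Every element of $A^{2d-2}\otimes\alt$ is a cocycle of $K(\overline A)$, and by Poincar\'e duality the map $x\mapsto(u_1x,\ldots,u_\ell x)$ from $A^{2d-2}$ to $(A^{2d})^\ell$ is onto. Hence the image is exactly $A^{2d}\otimes\alt^{<\ell}$. It follows that $\kappa(A^{>0})$ equals $\kappa(\overline A)+t^m-t^{m-2}$ if $\ell=1$, and $\kappa(\overline A)+t^m-2t^{m-2}-t^{m-3}$ if $\ell=2$.

Consider next the sequence $0\to A^{>0}\to A\to\R\to 0$. The connecting homomorphism sends $1$ to $0$, $\eta_i$ to $u_i$ and, when $\ell=2$, $\eta_1\eta_2$ to $u_1\eta_2-u_2\eta_1$. These cocycles have coefficients in $A^2$, while the coboundaries of $K(A^{>0})$ have coefficients in $A^{\geq4}$. Thus the connecting homomorphism is injective on $\alt^{>0}$. Therefore $\kappa(A)$ equals $\kappa(A^{>0})+1-t^2$ if $\ell=1$, and $\kappa(A^{>0})+1-2t^2-t^3$ if $\ell=2$. Combining the two computations gives the result.
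\end{proof}

\section{Torus bundles over iterated blow-ups}\label{sec:clusters}

By a \emph{cluster} of dimension $d$ we mean a composition $\pi\colon C\to\C^d$ of finitely many blow-ups with smooth compact centers, all lying over the origin. Using a holomorphic chart, a cluster can be inserted at any point of a compact complex $d$-fold $Y$. The result is a compact complex manifold with the same fundamental group as $Y$. It is diffeomorphic to $Y\# C^+$, where $C^+=C\cup\{\infty\}$ is the closed manifold lying over $\Sp^{2d}=\C^d\cup\{\infty\}$. We define
\[ M(C)=\overline{H^*(C^+)}. \]
By the description of the cohomology ring of a connected sum,
\begin{equation}\label{eq:sum}
\overline{H^*(Y\# C^+)}=\overline{H^*(Y)}\oplus M(C)
\end{equation}
as algebras, the product of the two summands being zero. If $C$ is the blow-up of a cluster $C'$ along a center $Z$ of codimension $2$, then
\begin{equation}\label{eq:blowup}
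M(C)=M(C')\oplus H^{*-2}(Z)
\end{equation}
as modules over $M(C')$. Indeed, after inserting the clusters in $\PP^d$, this follows from the blow-up formula \cite[Theorem 7.31]{Voi} and the projection formula.

A \emph{marking} of $C$ is a choice of divisors $D_1,\ldots,D_\ell$ supported in $\pi^{-1}(0)$. It makes $M(C)$ into an $R$-module, with $u_i$ acting as the class of $D_i$, and we write $\kappa(C)=\kappa(M(C))$.

The simplest cluster is the blow-up of the origin, with exceptional divisor $E$. When it is marked by $D_i=E$, and by $0$ for the other index if $\ell=2$, we call it the $i$-th \emph{basic cluster}. In this case $M(C)$ has the basis $E,E^2,\ldots,E^{d-1}$, so that
\begin{equation}\label{eq:basic}
\kappa(C)=(1+t)^{\ell-1}(t^2+t^{2d-1})=
\begin{cases}\eps_2 & \text{if } \ell=1,\\ \eps_2+\eps_3 & \text{if } \ell=2.\end{cases}
\end{equation}

Let now $Y$ be a compact complex $d$-fold and let $\mathcal C$ be a finite list of marked clusters, where repetitions are allowed. We insert the $\ell$ basic clusters and all the members of $\mathcal C$ at distinct points of a coordinate ball $U\subset Y$, and we call the resulting manifold $B$. Let $L_i$ be the line bundle on $B$ associated with the sum of the $i$-th marking divisors of all these clusters. We denote by $X(Y,\mathcal C)$ the corresponding $\T^\ell$-bundle over $B$.

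\begin{proposition}\label{prop:additive}
The manifold $X=X(Y,\mathcal C)$ satisfies $\pi_1(X)\cong\pi_1(Y)$ and
\begin{equation}\label{eq:additive}
P_X=1+t^m+(\ell-1)\eps_3+(1+t)^\ell\,(P_Y-1-t^{2d})+\sum_{C\in\mathcal C}\kappa(C).
\end{equation}
\end{proposition}

\begin{proof}
Take a line in the exceptional divisor of the $i$-th basic cluster. The degree of $L_j$ on it is $-\delta_{ij}$. Hence the map $\pi_2(B)\to\pi_1(\T^\ell)$ in the homotopy sequence of the bundle is onto, and $\pi_1(X)\cong\pi_1(B)\cong\pi_1(Y)$.

We first prove \eqref{eq:additive} for $Y=\PP^d$. In this case $B$ is projective and simply connected, and we have just seen that the classes $c_1(L_i)$ are linearly independent. By Lemma \ref{lem:koszul}(iii) we have $P_X=\kappa(A)$ with $A=H^*(B)$, and Lemma \ref{lem:ends} applies to $A$. According to \eqref{eq:sum}, the module $\overline A$ is the direct sum of $\overline{H^*(Y)}$ and the modules of all the inserted clusters. The $u_i$ act trivially on $\overline{H^*(Y)}$, so this summand contributes $(1+t)^\ell(P_Y-1-t^{2d})$. By \eqref{eq:basic}, the basic clusters contribute $\eps_2$ if $\ell=1$ and $2\eps_2+2\eps_3$ if $\ell=2$. This gives \eqref{eq:additive}.

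For an arbitrary $Y$, let $Y^\circ=Y\setminus U$. The bundle $X$ is trivialized over $Y^\circ$ by the canonical meromorphic sections of the $L_i$. Replacing $Y^\circ\times\T^\ell$ by $\mathbb D^{2d}\times\T^\ell$, where $\mathbb D^{2d}$ is a closed disc, we obtain a closed oriented manifold $X_0$ which depends only on $\mathcal C$. Choose a map $Y^\circ\to\mathbb D^{2d}$ which is the identity on the boundary. It induces maps
\[ g\colon Y^\circ\times\T^\ell\to\mathbb D^{2d}\times\T^\ell,\qquad f\colon X\to X_0, \]
whose mapping cones have the same cohomology, by excision. The map $g^*$ is clearly injective, and so is $f^*$ because $f$ has degree one. Therefore their cokernels are isomorphic, that is,
\[ P_X=P_{X_0}+(1+t)^\ell(P_Y-1-t^{2d}). \]
As $P_{X_0}$ is determined by the case $Y=\PP^d$, the proof is complete.
\end{proof}

Let $\mathcal L_\ell$ be the group of all polynomials $P=\sum_{j=2}^{m-2}p_jt^j\in\Z[t]$ such that $p_j=p_{m-j}$ and $P(-1)=0$. Explicitly,
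\[ \mathcal L_1=\bigoplus_{j=2}^{d}\Z\,\eps_j,\qquad
\mathcal L_2=\Big\{\sum_{j=2}^{d+1}\beta_j\eps_j \;:\; \beta_j\in\Z,\ \sum_j(-1)^j\beta_j=0\Big\}. \]
Here we have used that, when $\ell=2$, the condition $P(-1)=0$ forces the middle coefficient to be even. Dividing by $1+t$ we see that
\begin{equation}\label{eq:L2}
\mathcal L_2=(1+t)\,\mathcal L_1.
\end{equation}

\begin{corollary}\label{cor:inL}
For every marked cluster $C$ we have $\kappa(C)\in\mathcal L_\ell$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:additive} with $Y=\PP^d$, $\kappa(C)$ is the difference of the Poincar\'e polynomials of two closed simply connected $m$-manifolds with vanishing Euler characteristic.
\end{proof}

\section{Two families of clusters}\label{sec:families}

Let $\mathcal S_\ell\subset\mathcal L_\ell$ be the set of all finite sums of polynomials $\kappa(C)$, where $C$ runs over the marked clusters of dimension $d$. In view of Proposition \ref{prop:additive}, our task is to show that $\mathcal S_\ell$ is large. This section is devoted to the following theorem.

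\begin{theorem}\label{thm:semigroup}
There is a constant $c_1=c_1(d)$ such that $\mathcal S_\ell$ contains every polynomial in $\mathcal L_\ell$ whose coefficients in degrees $2,\ldots,m-2$ are all at least $c_1$.
\end{theorem}

We need two lemmas. The first of them will be used to correct bounded errors.

\begin{lemma}\label{lem:generate}
The set $\mathcal S_\ell$ generates $\mathcal L_\ell$ as a group.
\end{lemma}

\begin{proof}
Passing from a marking $D_1$ to the marking $(D_1,0)$ multiplies $\kappa$ by $1+t$. By \eqref{eq:L2}, we may therefore assume that $\ell=1$.

Let $r,s\geq0$ with $r+s=d-2$. Let $C_r$ be the cluster obtained by blowing up the origin and then a coordinate subspace $\PP^r$ of the exceptional divisor. Inserting $C_r$ in $\PP^d$ we obtain a smooth projective toric variety $B$. The rays of its fan are spanned by the standard basis $e_1,\ldots,e_d$ and by
\[ e_0=-(e_1+\cdots+e_d),\qquad p=e_1+\cdots+e_d,\qquad q=p+e_1+\cdots+e_{s+1}. \]
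The minimal sets of rays that do not span a cone are
\[ \{e_0,p\},\quad \{e_0,q\},\quad \{e_1,\ldots,e_d\},\quad \{p,e_1,\ldots,e_{s+1}\},\quad \{q,e_{s+2},\ldots,e_d\}. \]
We use the Danilov-Jurkiewicz presentation of $H^*(B)$ \cite[\S12.4]{CLS}. The divisor of $e_0$ has the hyperplane class $h$, and $H^*(B)/(h)=\R\oplus M(C_r)$. In this quotient the linear relations say the following: the divisors of $e_1,\ldots,e_{s+1}$ have a common class $x$, those of $e_{s+2},\ldots,e_d$ have a common class $y$, and the exceptional divisors of $p$ and $q$ have classes $x-2y$ and $y-x$, respectively. The monomial relation given by $\{e_1,\ldots,e_d\}$ has degree $2d$, so it does not affect lower degrees. We conclude that $M(C_r)=\overline{A_r}$, where
\[ A_r=\R[x,y]\big/\big((x-2y)x^{s+1},\ (y-x)y^{r+1}\big). \]
The two relations are coprime. Thus $A_r$ is a complete intersection, and in particular a Poincar\'e duality algebra with top degree $2(r+s+2)=2d$.

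The class $x$ is an integral combination of the exceptional divisors, so we can use it to mark $C_r$. The cokernel of multiplication by $x$ on $A_r$ is $\R[y]/(y^{r+2})$, and the kernel is its Poincar\'e dual. Hence $\kappa(A_r)=\sum_{k=0}^{r+1}\eps_{2k}$, and Lemma \ref{lem:ends} yields
\[ \kappa(C_r)=\eps_2+\sum_{k=1}^{r+1}\eps_{2k},\qquad 0\leq r\leq d-2. \]
Together with \eqref{eq:basic}, this shows that the group generated by $\mathcal S_1$ contains $\eps_2,\eps_4,\ldots,\eps_{2d-2}$. Since $\eps_j=\eps_{m-j}$ and $m=2d+1$ is odd, it contains $\eps_j$ for all $2\leq j\leq d$.
\end{proof}

We will call the following elements of $\mathcal L_\ell$ \emph{elementary}:
\begin{itemize}
\item if $\ell=1$, the polynomials $\eps_i$ with $2\leq i\leq d$;
\item if $\ell=2$, the polynomials $\eps_i+\eps_j$ with $2\leq i<j\leq d+1$ and $j-i$ odd.
\end{itemize}
It is clear from the description of $\mathcal L_\ell$ that each of its elements with non-negative coefficients is a sum of elementary ones. The crucial observation is that an elementary polynomial is, up to a shift, the Poincar\'e polynomial of an odd-dimensional sphere or of a Calabi-Eckmann manifold. Indeed,
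\begin{equation}\label{eq:elementary}
\begin{aligned}
\eps_i&=t^i(1+t^{2r+1}) &&\text{if }\ell=1,\\
\eps_i+\eps_j&=t^i(1+t^{2r+1})(1+t^{2s+1}) &&\text{if }\ell=2.
\end{aligned}
\end{equation}
In the first case $r=d-i$, and we put $s=0$. In the second case $2r+1=j-i$ and $2s+1=m-i-j$. In both cases $r,s\geq0$ and $i+r+s=d$.

\begin{lemma}\label{lem:large}
There is a constant $c_0=c_0(d)$ such that, for every elementary polynomial $\eps$ and every integer $k\geq0$, some marked cluster $C$ of dimension $d$ satisfies $\|\kappa(C)-k\eps\|\leq c_0$.
\end{lemma}

\begin{proof}
Let $i,r,s$ be associated with $\eps$ as in \eqref{eq:elementary}. In this proof, \emph{bounded} means bounded by a constant that depends only on $d$.

We begin with a cluster $C'$ that does not depend on $k$. Blow up the origin, and on the exceptional divisor $E$ choose linear projections
\[ E=\PP^{d-1}\dashrightarrow\PP^{i-1+r}\dashrightarrow\PP^{i-1}\dashrightarrow\PP^1, \]
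some of which may be isomorphisms. The centers of the three resulting projections from $E$ are nested linear subspaces. We discard empty and repeated centers, and we blow up the ambient $d$-fold along the strict transforms of the remaining ones, in order of increasing dimension. This defines $C'$. The strict transform $W\subset C'$ of $E$ is the blow-up of $E$ along the same centers, so it is a tower of projective bundles
\[ W\xrightarrow{\ \PP^s\ }W'\xrightarrow{\ \PP^r\ }T\xrightarrow{\ \PP^{i-2}\ }\PP^1, \qquad T\subset\PP^1\times\PP^{i-1}. \]
Let $h_0,h_1,h_2,h_3$ be the pull-backs of the hyperplane classes of $\PP^1$, $\PP^{i-1}$, $\PP^{i-1+r}$ and $\PP^{d-1}$, respectively. The group $H^2(W,\Z)$ is generated by $h_3$ and the exceptional divisors of $W\to E$. Each of these is the restriction of a divisor of $C'$ lying over the origin. Hence we can mark $C'$ in such a way that $u_1$ restricts to $h_2$ on $W$ and, if $\ell=2$, $u_2$ restricts to $h_3$.

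Next, for an integer $\nu\geq1$, let $Q\subset T$ be a smooth divisor in the very ample class $L=\nu h_0+2h_1$. Its dimension is $e=i-2$. Since $h_0^2=0$, we have
\[ \chi(Q)=\int_T c(T)\,\frac{L}{1+L}=\int_T c(T)\,\frac{2h_1}{1+2h_1}+\nu\int_{\PP^e}\frac{(1+h)^{e+1}}{(1+2h)^2}, \]
where $\PP^e$ is a fiber of $T\to\PP^1$ and $h$ is its hyperplane class. With the substitution $w=h/(1+h)$, the last integral becomes the residue at $0$ of $w^{-e-1}(1+w)^{-2}\,dw$, which is $(-1)^e(e+1)$. By the Lefschetz hyperplane theorem and Poincar\'e duality, the Betti numbers of $Q$ other than $b_e(Q)$ do not depend on $\nu$. Therefore $b_e(Q)-(e+1)\nu$ does not depend on $\nu$ either. The subspace
\[ V=\{x\in H^e(Q): h_1x=0\} \]
has codimension at most $b_{e+2}(Q)$ in $H^e(Q)$, and thus it has bounded codimension in $H^*(Q)$. We take $\nu=1+\lfloor k/(e+1)\rfloor$, so that $|\dim V-k|$ is bounded.

Let $Z\subset W$ be the preimage of $Q$. It is smooth and has codimension $2$ in $C'$. By the projective bundle formula,
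\[ H^*(Z)=H^*(Q)[h_2,h_3]\big/\big(h_2^r(h_2-h_1),\ h_3^s(h_3-h_2)\big), \]
and this is a free $H^*(Q)$-module with basis $h_2^ah_3^b$, $0\leq a\leq r$, $0\leq b\leq s$. As $h_1$ annihilates $V$, the sum of the subspaces $Vh_2^ah_3^b$ is an $R$-submodule of bounded codimension. It is isomorphic to $V\otimes F$, where
\[ F=\R[u_1]/(u_1^{r+1})\quad\text{if }\ell=1,\qquad F=\R[u_1,u_2]\big/\big(u_1^{r+1},\,u_2^s(u_2-u_1)\big)\quad\text{if }\ell=2. \]
By Lemma \ref{lem:koszul}(ii) and \eqref{eq:elementary} we have $t^i\kappa(F)=\eps$.

Finally, let $C$ be the blow-up of $C'$ along $Z$, with the marking pulled back from $C'$. According to \eqref{eq:blowup}, $M(C)$ contains $V\otimes F$, with degrees raised by $2$, as a submodule of bounded codimension. Since $e+2=i$, the value of $\kappa$ on this submodule is $(\dim V)\,\eps$. It follows from Lemma \ref{lem:koszul}(i) that $\|\kappa(C)-(\dim V)\,\eps\|$ is bounded, and hence so is $\|\kappa(C)-k\eps\|$.
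\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semigroup}]
Let $N$ be the number of elementary polynomials, and consider the finite set
\[ \mathcal F=\{G\in\mathcal L_\ell:\|G\|\leq Nc_0\}. \]
By Lemma \ref{lem:generate}, each $G\in\mathcal F$ can be written as $G=G^+-G^-$ with $G^\pm\in\mathcal S_\ell$. Let $H=\sum_{G\in\mathcal F}G^-$. Then
\begin{equation}\label{eq:H}
H+G\in\mathcal S_\ell\qquad\text{for all }G\in\mathcal F.
\end{equation}

We claim that any $c_1\geq\|H\|$ has the required property. Let $P\in\mathcal L_\ell$ be as in the statement. Then $P-H$ is an element of $\mathcal L_\ell$ with non-negative coefficients. Hence $P-H=\sum_\eps k_\eps\,\eps$, where $\eps$ runs over the elementary polynomials and the $k_\eps$ are non-negative integers. For each $\eps$, Lemma \ref{lem:large} provides a marked cluster $C_\eps$ with $\|\kappa(C_\eps)-k_\eps\eps\|\leq c_0$. By Corollary \ref{cor:inL}, the polynomial $G=\sum_\eps(k_\eps\eps-\kappa(C_\eps))$ belongs to $\mathcal F$. It now follows from \eqref{eq:H} that
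\[ P=(H+G)+\sum_\eps\kappa(C_\eps)\in\mathcal S_\ell. \qedhere \]
\end{proof}

\section{Manifolds with prescribed Betti numbers}\label{sec:main}

We say that a sequence $(b_0,\ldots,b_m)$ of non-negative integers is \emph{admissible} if $b_0=1$, $b_j=b_{m-j}$ for all $j$, and $b_{m/2}$ is even when $m\equiv2\pmod 4$. These are the conditions imposed by Poincar\'e duality on the Betti numbers of a closed oriented $m$-manifold. The \emph{Euler characteristic} of the sequence is $\chi=\sum_j(-1)^jb_j$. It vanishes when $m$ is odd, and it is even when $m\equiv 2\pmod 4$.

We deal first with the case $\chi=0$.

\begin{theorem}\label{thm:bundles}
For each $d\geq2$ there is a constant $c_2=c_2(d)$ with the following property. Let $Y$ be a compact complex manifold of complex dimension $d$, let $\ell\in\{1,2\}$ and $m=2d+\ell$. Let $(b_0,\ldots,b_m)$ be an admissible sequence such that $\chi=0$, $b_1=b_1(Y)$ and
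\[ b_j\geq b_j(Y\times\T^\ell)+c_2\qquad\text{for }2\leq j\leq m-2. \]
Then there is a closed $m$-manifold $X$ with $\pi_1(X)\cong\pi_1(Y)$ and $b_j(X)=b_j$ for all $j$, which carries a normal almost contact structure if $\ell=1$ and a complex structure if $\ell=2$. Moreover, $X$ is a principal $\T^\ell$-bundle over an iterated blow-up of $Y$.
\end{theorem}

\begin{proof}
Let $P_0$ be the Poincar\'e polynomial of $X(Y,\emptyset)$, and let $P=\sum_jb_jt^j-P_0$. The polynomial $P$ is symmetric, it vanishes at $t=-1$ and it has no terms of degree $0$ or $1$. Thus $P\in\mathcal L_\ell$. By \eqref{eq:additive}, the coefficient of $t^j$ in $P_0$ is at most $b_j(Y\times\T^\ell)+2$. If we take $c_2=c_1+2$, then Theorem \ref{thm:semigroup} gives a list $\mathcal C$ of marked clusters with $P=\sum_{C\in\mathcal C}\kappa(C)$. By Proposition \ref{prop:additive} and the discussion at the beginning of \S\ref{sec:prelim}, the manifold $X=X(Y,\mathcal C)$ has all the stated properties.
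\end{proof}

Other values of the Euler characteristic are reached by blowing up the total space.

\begin{theorem}\label{thm:complex}
For each $n\geq3$ there is a constant $c_3=c_3(n)$ with the following property. Let $Y$ be a compact complex manifold of complex dimension $n-1$. Let $(b_0,\ldots,b_{2n})$ be an admissible sequence with Euler characteristic $\chi$ such that $b_1=b_1(Y)$ and
\[ b_j\geq b_j(Y\times\T^2)+c_3\,(1+|\chi|)\qquad\text{for }2\leq j\leq 2n-2. \]
Then there is a compact complex manifold $X$ of complex dimension $n$ with $\pi_1(X)\cong\pi_1(Y)$ and $b_j(X)=b_j$ for all $j$.
\end{theorem}

\begin{proof}
For $g\in\{0,3\}$, let $G_g$ be the $n$-dimensional cluster obtained by blowing up the origin and then a smooth plane curve of genus $g$ in the exceptional divisor, that is, a line or a quartic. Inserting $G_g$ changes the Euler characteristic by $n-1+(2-2g)(n-2)$. This equals $3n-5$ for $g=0$ and $7-3n$ for $g=3$. Let
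\[ a=\tfrac12\big(\chi+(3n-7)|\chi|\big). \]
This is a non-negative integer, because $3n-7$ is odd when $n$ is even, while $\chi$ is even when $n$ is odd. By \eqref{eq:sum}, inserting $a$ copies of $G_0$ and $a+|\chi|$ copies of $G_3$ in a compact complex $n$-fold adds a fixed polynomial $P'$ to its Poincar\'e polynomial. The polynomial $P'$ is symmetric and supported in degrees $2,\ldots,2n-2$, and it satisfies
\[ P'(-1)=2a+(7-3n)|\chi|=\chi,\qquad \|P'\|\leq c'|\chi|, \]
where $c'$ depends only on $n$.

Let $c_3=\max\{c_2(n-1),c'\}$. Then the coefficients of $\sum_jb_jt^j-P'$ satisfy the hypotheses of Theorem \ref{thm:bundles} with $d=n-1$ and $\ell=2$. We obtain $X$ by inserting the above clusters in the complex manifold provided by that theorem.
\end{proof}

We can now prove the statements announced in the introduction. We write $b_1(\Gamma)$ for the rank of the abelianization of $\Gamma$.

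\begin{corollary}\label{cor:groups}
Let $\Gamma$ be a finitely presented group and let $m\geq7$. There is a constant $c=c(m,\Gamma)$ such that every admissible sequence $(b_0,\ldots,b_m)$ with
\[ b_1=b_1(\Gamma)\qquad\text{and}\qquad b_j\geq c\,(1+|\chi|)\quad\text{for }2\leq j\leq m-2 \]
is the sequence of Betti numbers of a closed $m$-manifold with fundamental group $\Gamma$, which is complex if $m$ is even and normal almost contact if $m$ is odd. When $\Gamma$ is trivial, the same holds for $m=5,6$.
\end{corollary}

\begin{proof}
Write $m=2d+\ell$ with $\ell\in\{1,2\}$, so that $d\geq3$. By \cite{Tau}, there is a compact complex threefold $Z$ with fundamental group $\Gamma$. We apply Theorem \ref{thm:bundles} if $\ell=1$, or Theorem \ref{thm:complex} if $\ell=2$, to $Y=Z\times\PP^{d-3}$. For the last assertion we take $Y=\PP^2$.
\end{proof}

In relation to Yau's question, this result has the following stable formulation.

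\begin{corollary}\label{cor:stable}
Let $M$ be a closed oriented manifold of dimension $2n\geq8$, and let $W$ be the connected sum, over $2\leq j\leq n-1$, of the manifolds $(\Sp^j\times\Sp^{2n-j})\,\#\,(\Sp^{j+1}\times\Sp^{2n-j-1})$. There is an integer $k_0$, depending only on $n$, $\pi_1(M)$ and $\chi(M)$, such that for all $k\geq k_0$ the manifold $M\#kW$ has the fundamental group and the Betti numbers of a compact complex manifold of complex dimension $n$.
\end{corollary}

\begin{proof}
The manifold $W$ is simply connected, $\chi(W)=2$, and $b_j(W)\geq1$ for $2\leq j\leq2n-2$. Thus the connected sum with $W$ preserves $\pi_1$ and $\chi$ and increases all these Betti numbers, so that Corollary \ref{cor:groups} applies.
\end{proof}

We also obtain that, once the Euler characteristic is fixed, the only universal linear inequalities among Betti numbers are, up to additive constants, the obvious ones. For a compact complex $n$-fold we set $\beta_j=b_j$ if $j<n$ and $\beta_n=b_n/2$. If it is simply connected, then $\chi=2+2\sum_{j=2}^n(-1)^j\beta_j$.

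\begin{corollary}\label{cor:inequalities}
Let $n\geq3$ and let $\chi$ be an integer, which we assume to be even if $n$ is odd. A real linear form $\sum_{j=2}^n\alpha_j\beta_j$ is bounded below on the simply connected compact complex $n$-folds with Euler characteristic $\chi$ if and only if there is $\lambda\in\R$ such that $\alpha_j\geq(-1)^j\lambda$ for all $j$.
\end{corollary}

\begin{proof}
The condition is sufficient because $\beta_j\geq0$. Conversely, fix a sequence with Euler characteristic $\chi$ to which Corollary \ref{cor:groups} applies with $\Gamma$ trivial. If $i$ is even and $j$ is odd, then the corollary still applies after increasing $\beta_i$ and $\beta_j$ by the same arbitrary positive integer. Hence $\alpha_i+\alpha_j\geq0$, and we can take $\lambda$ to be the least $\alpha_i$ with $i$ even.
\end{proof}

\begin{remark}
Some lower bound is necessary in Corollary \ref{cor:groups}. By \cite{AM}, the sequence $(1,0,\ldots,0,1)$ is not realized by any complex manifold of complex dimension at least $4$. Moreover, the bound has to depend on $\Gamma$, since $b_2(X)\geq b_2(\pi_1(X))$ for every closed manifold $X$. We do not know whether the factor $1+|\chi|$ can be removed.
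\end{remark}

\subsection{Examples}

We have made no attempt to optimize the constants. In low dimensions, formula \eqref{eq:additive} can be used directly and gives small bounds.

\begin{example}[Dimension $7$]\label{ex:7}
Let $Y=\PP^3$ and $\ell=1$. By \eqref{eq:additive}, the manifold $X(Y,\emptyset)$ has $(b_2,b_3)=(1,1)$. We use three kinds of marked clusters.
\begin{itemize}
\item The basic cluster has $\kappa=\eps_2$.
\item The blow-up of the origin with the zero marking has $\kappa=(1+t)(t^2+t^4)=\eps_2+\eps_3$.
\item Blow up the origin, with exceptional divisor $E$, and then a point of $E$. In the strict transform of $E$, blow up a smooth curve $Z$ of class $\nu h_0+2h_1$, $\nu\geq1$, in the notation of Lemma \ref{lem:large}. This curve has genus $\nu$. Mark the cluster by the pull-back of $E$. Its module is the direct sum of the two previous ones and of $H^{*-2}(Z)$, on which $u_1$ has rank one. Hence $\kappa=3\eps_2+(2\nu+1)\eps_3$.
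\end{itemize}
With at most two clusters of the last two kinds we reach any value $b_3\geq1$, while keeping $b_2\leq5$. Basic clusters then increase $b_2$ alone. It follows that every pair $(b_2,b_3)$ with $b_2\geq5$ and $b_3\geq1$ is realized by a simply connected compact normal almost contact $7$-manifold. Those with odd $b_3$ admit no Sasakian structure.
\end{example}

\begin{example}[Complex dimension $4$]
Let $Y=\PP^3$ and $\ell=2$, so that $X(Y,\emptyset)$ has $(b_2,b_3,b_4)=(1,3,2)$. We use the clusters of Example \ref{ex:7} with $D_2=0$. A cluster which added $(p,q)$ to $(b_2,b_3)$ in dimension $7$ now adds $(p,p+q,2q)$ to $(b_2,b_3,b_4)$. Therefore every simply connected closed $8$-manifold with $\chi=0$, $b_2\geq5$ and $b_4>0$ has the Betti numbers of a simply connected compact complex fourfold.
\end{example}

\end{document}
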